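\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rn}{\sqrt{n}}
\newcommand{\toL}{\to_{\mathcal{L}}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}
\title{A short proof of the unconditional guarantee\\ for bootstrap prediction intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coverage probability of a prediction interval, given the data, is a random variable. In a linear model, Zhang and Politis obtained a Gaussian approximation for the error of its bootstrap estimate. They also calibrated the residual bootstrap so that the conditional coverage reaches its nominal value with a prescribed limiting probability. We give a short, self-contained proof of both theorems. It rests on one local expansion of the residual distribution function, whose remainder is small relative to a quadratic weight and can therefore be averaged over the bootstrap sample. The expansion follows from monotonicity and a variance bound. Fitted and predictive residuals are treated together, and the errors need two moments instead of four.
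\end{abstract}

\section{Introduction}
A prediction interval is computed from one sample and then used on observations yet to come. Its user therefore cares about the coverage probability given that sample. This point of view goes back to the tolerance limits of Wilks \cite{Wilks}; see Beran \cite{Beran} for parametric models, and Steinberger and Leeb \cite{SL} for stable prediction algorithms. In regression with an unknown error distribution, intervals are often obtained by resampling residuals; see Stine \cite{Stine} for fitted residuals and Politis \cite{Politis} for predictive ones.

To fix ideas, let $y=X\beta+\epsilon$, where $X$ is an $n\times p$ design matrix and the errors are i.i.d. We wish to predict $y_f=x_f^T\beta+\varepsilon$, where $\varepsilon$ is a new error. We write $\PP,\EE$ for probability and expectation given $(X,x_f)$, and $\PP^*,\EE^*$ when $y$ is given as well. Zhang and Politis \cite{ZP} proposed the following goal.

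\begin{definition}\label{def}
Let $0<\alpha,\gamma<1$. An interval $\Gamma=\Gamma(X,y,x_f)$ has asymptotic conditional coverage $1-\alpha$ and \emph{guarantee level} $1-\gamma$ if, as $n\to\infty$,
\[
\PP^*(y_f\in\Gamma)\to_p1-\alpha\qquad\text{and}\qquad
\PP\big(\PP^*(y_f\in\Gamma)\ge1-\alpha\big)\to1-\gamma .
\]
\end{definition}

Their paper has two theorems. The first is a Gaussian approximation for the difference between the true and the bootstrap coverage. The second shows that their \emph{residual bootstrap with unconditional guarantee} (\emph{RBUG}) meets definition \ref{def}, and a corollary does the same for its predictive-residual version (\emph{PRBUG}). The proof in \cite{ZP}, the only one known to us, passes through weak convergence in Skorohod space, a strong approximation by Brownian bridges, Koul's uniform expansion of the residual empirical process \cite[theorem 6.2.1]{Koul02}, and two successive couplings of the bootstrap errors. \emph{PRBUG} then takes a further comparison argument.

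In this paper we prove all of these statements without those tools. The simplification has two sources. On the one hand, the coverage depends on the residual distribution function only near two fixed points, on the scale $n^{-1/2}$. On the other hand, the remainder in this local description can be bounded by $o_p(1)(1+t^2)$ for \emph{all} values $t$ of the local variable at once (lemma \ref{lem:key}). Such a bound survives substituting a random $t$ and taking a bootstrap expectation. Every bootstrap quantity we need is then linearized by substitution, and the only limit theorems used for the guarantee are the law of large numbers and Lindeberg's theorem.

The techniques are classical. Asymptotic linearity of residual empirical processes, and its proof by a grid, monotonicity and a variance bound, go back to Koul \cite{Koul69} and Bickel \cite{Bickel}. We run that argument on an infinite grid with a weight. Our inversion of quantiles is in the manner of Ghosh \cite{Ghosh}, and tightness is obtained by Kolmogorov's dyadic chaining. For related work, see Burnaev and Vovk \cite{BV}, who analyze conformal intervals through residual quantiles, and Neumeyer and Van Keilegom \cite{NVK}, who validate the non-smooth bootstrap of the whole residual process. The algorithms and theorems below are those of \cite{ZP}; our contribution is the proof and a mild weakening of the assumptions.

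Section \ref{sec:ill} explains the idea in a simple case, and section \ref{sec:pre} collects notation and assumptions. Sections \ref{sec:gauss} and \ref{sec:boot} state the two theorems, and section \ref{sec:con} concludes. The appendices contain the complete proofs.

\section{An illustration with known coefficients}\label{sec:ill}
Suppose for a moment that $\beta$ is known, so that the errors are observed. Let $|\epsilon_1|$ have a continuous, strictly increasing distribution function $G$ on $[0,\infty)$, and let $G(c)=1-\alpha$. Take as half-length of the interval the $j$th smallest of the $|\epsilon_i|$, where $j=\lceil n(1-\alpha)+d\rn\rceil$. The conditional coverage is at least $1-\alpha$ exactly when fewer than $j$ of the $|\epsilon_i|$ lie below $c$. This count is binomial, so the guarantee level is $\Phi\big(d/\sqrt{\alpha(1-\alpha)}\big)$, where $\Phi$ is the standard normal distribution function. This is the large-sample form of Wilks's calculation \cite{Wilks}.

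Although the half-length is random, the calculation involves only the fixed points $\pm c$. Estimating $\beta$ moves the residuals and the center of the interval by $O_p(n^{-1/2})$. We show that the calculation remains local, and that only the variance $\alpha(1-\alpha)$ changes.

\section{Preliminary notions}\label{sec:pre}
Write $X^T=(x_1,\dots,x_n)$, $\overline{x}_n=n^{-1}\sum_ix_i$ and $\overline{\epsilon}=n^{-1}\sum_i\epsilon_i$. The dimension $p$ is fixed. We assume the following.
\begin{enumerate}
\item The errors $\varepsilon,\epsilon_1,\epsilon_2,\dots$ are i.i.d.\ with mean $0$ and variance $\sigma^2<\infty$. Their distribution function $F$ has a Lipschitz derivative $F'$.
\item The pair $(X,x_f)$ is either nonrandom or independent of the errors.
\item $X^TX$ is invertible for $n\ge p$, $X^TX/n\to A$ with $A$ invertible, and $\overline{x}_n\to b$. The Euclidean norms $\|x_i\|$ and $\|x_f\|$ are at most a constant $M$.
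\item $F'(x)>0$ for all $x\in\RR$.
\end{enumerate}
Under random design, assumption 3 and all conclusions are meant for almost every realization of the design. After conditioning on it, we may treat the design as fixed. Note that $F'$ is bounded, being a Lipschitz density.

Let $\widehat\beta=(X^TX)^{-1}X^Ty$, and let $\widehat\beta_{-i}$ be the same estimator with observation $i$ left out. The fitted and the predictive residuals are
\[
\widehat\epsilon_i'=y_i-x_i^T\widehat\beta,\qquad \widehat r_i'=y_i-x_i^T\widehat\beta_{-i}.
\]
Throughout, $\widehat\tau_1,\dots,\widehat\tau_n$ denotes \emph{either} of these two families after subtraction of its sample mean. We write $\widehat F$ for the empirical distribution function of the $\widehat\tau_i$, $\widehat\sigma^2=n^{-1}\sum_i\widehat\tau_i^2$, and $F_n$ for the empirical distribution function of the $\epsilon_i$. A superscript minus denotes a left limit. The $u$ quantile of a distribution function $Q$ is $\inf\{x: Q(x)\ge u\}$.

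Put $a_i=x_f^T(X^TX/n)^{-1}x_i$ and $w_i=a_i-1$. By assumption 3 these weights are uniformly bounded, and
\begin{equation}\label{eq:munu}
\mu_n=\frac1n\sum_iw_i\to\mu=x_f^TA^{-1}b-1,\qquad
\nu_n=\frac1n\sum_iw_i^2\to\nu=x_f^TA^{-1}x_f+1-2x_f^TA^{-1}b .
\end{equation}
We also define
\[
T=\rn\,x_f^T(\widehat\beta-\beta)=\frac1{\rn}\sum_ia_i\epsilon_i,\qquad
Z=T-\rn\,\overline\epsilon=\frac1{\rn}\sum_iw_i\epsilon_i .
\]
With $H(x)=\EE\epsilon_1\one_{\epsilon_1\le x}$, the limiting covariance is the continuous function
\[
\VV(x,z)=\sigma^2\nu F'(x)F'(z)-\mu\big(F'(x)H(z)+F'(z)H(x)\big)+F(\min(x,z))-F(x)F(z).
\]
For $x>0$ let $G(x)=F(x)-F(-x)$ and $\UU(x)=\VV(x,x)+\VV(-x,-x)-2\VV(x,-x)$. Expanding, with $k=F'(x)-F'(-x)$,
\begin{equation}\label{eq:U}
\UU(x)=k^2\nu\sigma^2-2k\mu\,\EE\epsilon_1\one_{|\epsilon_1|\le x}+G(x)(1-G(x)).
\end{equation}
Finally, $c>0$ is the unique solution of $G(c)=1-\alpha$.

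\begin{remark}
The assumptions of \cite{ZP} imply ours. They ask in addition for $\EE\epsilon_1^4<\infty$, a continuous $F''$, and $\UU>0$ on $(0,\infty)$. The last condition is automatic. Indeed, \eqref{eq:U} equals
$k^2\sigma^2(\nu-\mu^2)+\mathrm{Var}\big(k\mu\epsilon_1-\one_{|\epsilon_1|\le x}\big)$.
Here $\nu\ge\mu^2$ by \eqref{eq:munu}, and the variance is positive because $F'>0$.
\end{remark}

\section{Gaussian approximation of the coverage error}\label{sec:gauss}
Given the data, draw $e_1^*,\dots,e_n^*,\varepsilon^*$ independently from $\widehat F$. Set $y^*=X\widehat\beta+e^*$, $y_f^*=x_f^T\widehat\beta+\varepsilon^*$ and $\widehat\beta^*=(X^TX)^{-1}X^Ty^*$. The true and the bootstrap coverage at half-length $x$ are
\[
\Pi(x)=\PP^*\big(|y_f-x_f^T\widehat\beta|\le x\big),\qquad
G^*(x)=\PP^*\big(|y_f^*-x_f^T\widehat\beta^*|\le x\big).
\]
Let $c_u^*$ be the $u$ quantile of $G^*$. The ordinary bootstrap interval is $x_f^T\widehat\beta\pm c^*_{1-\alpha}$. Its accuracy is governed by $\mathcal S(x)=\rn\,(\Pi(x)-G^*(x))$, which we approximate through the process
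\[
M_n(x)=F'(x)Z-\rn\,\big(F_n(x)-F(x)\big),\qquad x\in\RR .
\]
The next statement contains theorem 1 of \cite{ZP}.

\begin{theorem}\label{thm:1}
Let assumptions 1 to 4 hold.

(a) For each positive integer $m$ there is a centered Gaussian process $\mathcal M_m$ on $[0,1]$ with continuous paths and covariance $\VV(2mx-m,2mz-m)$. The process $\widetilde M_m(x)=M_n(2mx-m)$ converges in distribution to $\mathcal M_m$ in the Skorohod space $\mathbf D[0,1]$.

(b) For either choice of residuals and each compact interval $I\subset(0,\infty)$,
\[
\sup_{x\in I}\ \sup_{u\in\RR}\Big|\PP(\mathcal S(x)\le u)-\Phi\big(u/\sqrt{\UU(x)}\big)\Big|\to0 .
\]
\end{theorem}

Part (a) plays no role in our proofs of the other results. Since the limit in (b) is centered, one expects the following, which we prove in appendix \ref{app:B}.

\begin{corollary}\label{cor:half}
Under assumptions 1 to 4, for either choice of residuals, the interval $x_f^T\widehat\beta\pm c^*_{1-\alpha}$ has asymptotic conditional coverage $1-\alpha$ and guarantee level $1/2$.
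\end{corollary}

\section{The calibrated interval and its guarantee}\label{sec:boot}
To reach another guarantee level, Zhang and Politis \cite{ZP} shift the level of the bootstrap quantile by a multiple of $n^{-1/2}$, which is itself found by resampling. Their theorem concerns exact bootstrap quantiles, without Monte Carlo error, so we state the algorithm in that form.

\begin{algorithm}[\emph{RBUG}/\emph{PRBUG}]\label{alg}
Use fitted residuals for \emph{RBUG} and predictive residuals for \emph{PRBUG}.

1) Compute $\widehat\beta$, $\widehat F$, $G^*$ and $c^*_{1-\alpha}$.

2) With $Z^*=n^{-1/2}\sum_iw_ie_i^*$, define
\[
\widehat{\mathcal M}(x)=\rn\Big(\widehat F\big(x+Z^*/\rn\big)-\frac1n\sum_i\one_{e_i^*\le x}\Big),\qquad
\widehat{\mathcal S}(x)=\widehat{\mathcal M}(x)-\widehat{\mathcal M}^-(-x).
\]
Let $d^*_{1-\gamma}(x)$ be the $1-\gamma$ quantile of $-\widehat{\mathcal S}(x)$ under $\PP^*$.

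3) Report the interval $x_f^T\widehat\beta\pm c^*(1-\alpha,1-\gamma)$, where
\[
c^*(1-\alpha,1-\gamma)=c^*_{1-\alpha+d^*_{1-\gamma}(c^*_{1-\alpha})/\rn}.
\]
\end{algorithm}

The level in step 3 turns out to lie in $(0,1)$ with probability tending to one, so any convention may be used when it does not. The next statement contains theorem 2 and corollary 2 of \cite{ZP}.

\begin{theorem}\label{thm:2}
Let assumptions 1 to 4 hold and let $0<\alpha,\gamma<1$. For both \emph{RBUG} and \emph{PRBUG}, the conditional coverage $\Pi_n=\Pi\big(c^*(1-\alpha,1-\gamma)\big)$ satisfies
\begin{equation}\label{eq:limit}
\rn\,\big(\Pi_n-(1-\alpha)\big)\toL N\Big(\sqrt{\UU(c)}\,\Phi^{-1}(1-\gamma),\ \UU(c)\Big).
\end{equation}
In particular, for every $\delta>0$,
\[
\PP\big(|\Pi_n-(1-\alpha)|\le\delta\big)\to1\qquad\text{and}\qquad \PP\big(\Pi_n\ge1-\alpha\big)\to1-\gamma .
\]
\end{theorem}

\section{Conclusion}\label{sec:con}
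Both the Gaussian approximation of the coverage error and the validity of the calibrated bootstrap reduce to one Taylor-type formula for $\widehat F$ with a quadratically weighted remainder. The bootstrap errors enter only through their first two moments and through Lindeberg's theorem. For this reason neither smoothing nor coupling is needed, and the two kinds of residuals share a proof. As in \cite{ZP}, the dimension is fixed and the results are asymptotic; we do not address rates or growing dimension.

\appendix
\section{Proof of theorem \ref{thm:1}}\label{app:A}
Assumptions 1 to 4 are in force in both appendices. The symbols $O_p$ and $o_p$ refer to $\PP$. A constant $C$ may change from line to line and may depend on quantities held fixed, but never on $n,z,s$ or $t$. We begin with two elementary facts.

\medskip\noindent\textbf{The residuals.}
Let $\theta=\rn(\widehat\beta-\beta)$ and $v_i=x_i-\overline x_n$, so that $\sum_iv_i=0$ and $\|v_i\|\le2M$. The variables $\theta$, $\rn\,\overline\epsilon$, $T$ and $Z$ have bounded second moments. For both kinds of residuals,
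\begin{equation}\label{eq:res}
\rn\,(\epsilon_i-\widehat\tau_i)=\rn\,\overline\epsilon+v_i^T\theta+\rho_i,\qquad \max_i|\rho_i|=o_p(1).
\end{equation}
For fitted residuals this is an identity with $\rho_i=0$. For predictive residuals we use the leave-one-out formula $\widehat r_i'=\widehat\epsilon_i'/(1-h_i)$, where $h_i=x_i^T(X^TX)^{-1}x_i\le C/n$; see \cite[theorem 10.1]{Seber}. Since
\[
\PP\big(\max_i|\epsilon_i|>\eta\rn\big)\le\eta^{-2}\,\EE\epsilon_1^2\one_{|\epsilon_1|>\eta\rn}\to0\qquad\text{for each }\eta>0,
\]
we have $\max_i|\widehat\epsilon_i'|\le\max_i|\epsilon_i|+M\|\theta\|/\rn=o_p(\rn)$. Hence $\max_i|\widehat r_i'-\widehat\epsilon_i'|=o_p(n^{-1/2})$. Centering at most doubles this maximum, which gives \eqref{eq:res}. It follows, using the law of large numbers for the last claim, that
\begin{equation}\label{eq:res2}
\max_i|\widehat\tau_i-\epsilon_i|=o_p(1),\qquad \max_i|\widehat\tau_i|=o_p(\rn),\qquad \widehat\sigma^2\to_p\sigma^2 .
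\end{equation}

\noindent\textbf{The central limit theorem.}
We use Lindeberg's theorem in the following form \cite[proposition 2.27]{vdV}. If, for each $n$, the vectors $\xi_1,\dots,\xi_n$ are independent and centered, $\sum_i\mathrm{Cov}(\xi_i)\to\Sigma$, and $\sum_i\EE\|\xi_i\|^2\one_{\|\xi_i\|>\eta}\to0$ for all $\eta>0$, then $\sum_i\xi_i\toL N(0,\Sigma)$. Now
\[
M_n(x)=\frac1{\rn}\sum_i\big(F'(x)w_i\epsilon_i-\one_{\epsilon_i\le x}+F(x)\big).
\]
The summands are independent, centered and bounded by $C(1+|\epsilon_i|)$, so Lindeberg's condition holds. The covariance of $M_n$ is $\VV$ with $\mu_n,\nu_n$ in place of $\mu,\nu$. Thus, for finitely many nonrandom convergent sequences $z_{n,j}\to z_j$,
\begin{equation}\label{eq:clt}
\big(M_n(z_{n,j})\big)_j\toL N\Big(0,\big(\VV(z_j,z_l)\big)_{j,l}\Big).
\end{equation}

The main work is in the following lemma.

\begin{lemma}\label{lem:key}
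Let $z$ be a nonrandom real number, possibly depending on $n$, and put
\[
R(t)=\rn\,\big(\widehat F(z+t/\rn)-F_n(z)\big)-F'(z)\big(t+\rn\,\overline\epsilon\big).
\]
Then $\sup_{t\in\RR}|R(t)|/(1+t^2)=o_p(1)$. The same holds with $\widehat F^-$ in place of $\widehat F$.
\end{lemma}

\begin{proof}
Fix $K\ge1$ and $0<\eta<1$. Let $\mathcal N\subset\RR^p$ be a finite set that comes within $\eta/(4M)$ of every point of the ball $\|u\|\le K$. For $t\in\RR$ and $u\in\mathcal N$ define
\[
Y(t,u)=\frac1{\rn}\sum_i\Big(\one_{\epsilon_i\le z+(t+v_i^Tu)/\rn}-\one_{\epsilon_i\le z}\Big).
\]
Since $F'$ is Lipschitz and $\sum_iv_i=0$, we have $|\EE Y(t,u)-F'(z)t|\le C(1+t^2)/\rn$. Up to sign, the $i$th summand is the indicator that $\epsilon_i$ lies in an interval of length $|t+v_i^Tu|/\rn$. Hence $\mathrm{Var}\,Y(t,u)\le C(1+|t|)/\rn$. Bounding a supremum by a sum,
\[
\EE\sup_{t\in\eta\mathbf Z,\,u\in\mathcal N}\frac{\big(Y(t,u)-\EE Y(t,u)\big)^2}{(1+t^2)^2}
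\le\frac{C|\mathcal N|}{\rn}\sum_{t\in\eta\mathbf Z}\frac{1+|t|}{(1+t^2)^2}\to0 .
\]
Together with the bound on the mean, this gives
\[
\Delta:=\sup_{t\in\eta\mathbf Z,\,u\in\mathcal N}\frac{|Y(t,u)-F'(z)t|}{1+t^2}=o_p(1).
\]

Consider the event $\Omega=\{\|\theta\|\le K,\ \rn\,|\overline\epsilon|\le K,\ \max_i|\rho_i|\le\eta/2\}$. On $\Omega$ there is $u\in\mathcal N$ with $|v_i^T(\theta-u)+\rho_i|\le\eta$ for all $i$. Given $t\in\RR$, put $t'=t+\rn\,\overline\epsilon$ and choose $t_-,t_+\in\eta\mathbf Z$ with $\eta\le t'-t_-\le2\eta$ and $\eta\le t_+-t'\le2\eta$. By \eqref{eq:res}, $\widehat\tau_i\le z+t/\rn$ if and only if $\epsilon_i\le z+(t'+v_i^T\theta+\rho_i)/\rn$. Therefore
\[
Y(t_-,u)\le\rn\,\big(\widehat F(z+t/\rn)-F_n(z)\big)\le Y(t_+,u).
\]
As $|t_\pm|\le|t|+K+2$, we have $1+t_\pm^2\le2(K+2)^2(1+t^2)$. So on $\Omega$,
\[
\sup_t\frac{|R(t)|}{1+t^2}\le2\eta\sup F'+2(K+2)^2\Delta .
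\]
The first term is as small as we wish by the choice of $\eta$, and the second is $o_p(1)$. Moreover, $\limsup_n\PP(\Omega^c)\to0$ as $K\to\infty$. This proves the first claim. Taking left limits in $t$ proves the second.
\end{proof}

We now apply the lemma at both ends of an interval. For $x\ge0$ let
\[
J(x,t)=\widehat F(x+t/\rn)-\widehat F^-(-x+t/\rn)
\]
be the fraction of residuals within distance $x$ of $t/\rn$. For $z>0$ put
\[
g=F'(z)+F'(-z),\qquad k=F'(z)-F'(-z),\qquad
W=\rn\,\big(F_n(z)-F_n(-z)-G(z)\big)+k\rn\,\overline\epsilon .
\]
Then $W=O_p(1)$ by Chebyshev's inequality. Since $Z=T-\rn\,\overline\epsilon$,
\begin{equation}\label{eq:L}
kT-W=M_n(z)-M_n(-z).
\end{equation}

\begin{lemma}\label{lem:exp}
Let $z>0$ be nonrandom, possibly depending on $n$. There is a random variable $\kappa=o_p(1)$, a function of the data, such that simultaneously for all $s,t\in\RR$ with $x=z+s/\rn\ge0$,
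\begin{align}
\big|\rn\,(J(x,t)-G(z))-W-gs-kt\big|&\le\kappa\,(1+s^2+t^2),\label{eq:J}\\
\big|\rn\,(G^*(x)-G(z))-W-gs\big|&\le\kappa\,(1+s^2),\label{eq:G}\\
\big|\rn\,(\Pi(x)-G(z))-kT-gs\big|&\le\kappa\,(1+s^2).\label{eq:Pi}
\end{align}
\end{lemma}

\begin{proof}
It suffices to find one $\kappa$ for each line. The two endpoints in $J(x,t)$ are $z+(t+s)/\rn$ and $-z+(t-s)/\rn$. Applying lemma \ref{lem:key} at $z$ and at $-z$ and subtracting gives \eqref{eq:J}.

Next, $y_f^*-x_f^T\widehat\beta^*=\varepsilon^*-T^*/\rn$ with $T^*=n^{-1/2}\sum_ia_ie_i^*$, so $G^*(x)=\EE^*J(x,T^*)$. The residuals are centered, so $\EE^*T^*=0$ and $\EE^*(T^*)^2=\widehat\sigma^2n^{-1}\sum_ia_i^2=O_p(1)$. Putting $t=T^*$ in \eqref{eq:J} and taking $\EE^*$ gives \eqref{eq:G}.

Finally, $\Pi(x)=F(x+T/\rn)-F(-x+T/\rn)$. By Taylor's theorem at $\pm z$, the left side of \eqref{eq:Pi} is at most $C(s^2+T^2)/\rn$.
\end{proof}

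\begin{proof}[Proof of theorem \ref{thm:1}(b)]
Choose $z_n\in I$ at which the supremum over $x$ is attained to within $1/n$. By compactness it is enough to consider subsequences along which $z_n\to z_0\in I$. Take $z=z_n$ and $s=0$ in \eqref{eq:G} and \eqref{eq:Pi}. By \eqref{eq:L} and \eqref{eq:clt},
\[
\mathcal S(z_n)=M_n(z_n)-M_n(-z_n)+o_p(1)\toL N(0,\UU(z_0)).
\]
Also $\UU(z_n)\to\UU(z_0)>0$. Thus $\PP(\mathcal S(z_n)\le u)$ and $\Phi(u/\sqrt{\UU(z_n)})$ converge to the same continuous distribution function, and such convergence is uniform in $u$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:1}(a)]
Write $\omega(h,\delta)=\sup_{|x-x'|\le\delta}|h(x)-h(x')|$. We use the standard criterion \cite[theorem 15.5]{Bill}: if random elements $X_n$ of $\mathbf D[0,1]$ have $X_n(0)=O_p(1)$ and $\lim_{\delta\to0}\limsup_n\PP(\omega(X_n,\delta)\ge\eta)=0$ for all $\eta>0$, then they are tight and every subsequential limit has continuous paths. Once this is verified for $\widetilde M_m$, \eqref{eq:clt} identifies the finite-dimensional distributions of every such limit. Both the existence of $\mathcal M_m$ and the convergence then follow.

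Clearly $\widetilde M_m(0)=O_p(1)$, and the term $F'(2mx-m)Z$ has modulus at most $C|Z|\delta$. It remains to treat $B(x)=\rn\,(F_n-F)(2mx-m)$. Let $N=\lfloor\log_2n\rfloor$. For $j\le N$, let $D_j$ be the largest absolute increment of $B$ over the $2^j$ dyadic intervals of length $2^{-j}$. Each increment is $n^{-1/2}$ times a centered binomial variable with success probability $\pi\le C2^{-j}$, so its fourth moment is at most $3\pi^2+\pi/n\le C4^{-j}$. Hence
\[
\EE D_j\le\big(2^j\cdot C4^{-j}\big)^{1/4}\le C2^{-j/4}.
\]
Put $[x]_j=2^{-j}\lfloor2^jx\rfloor$. Then $|B([x]_j)-B([x]_{j-1})|\le D_j$, and monotonicity of $F_n$ and $F$ gives $|B(x)-B([x]_N)|\le D_N+C/\rn$. If $|x-x'|\le2^{-l}$ with $l\le N$, then $|B([x]_l)-B([x']_l)|\le D_l$. Adding these bounds,
\[
\EE\,\omega(B,2^{-l})\le4\sum_{j=l}^N\EE D_j+\frac C{\rn}\le C\big(2^{-l/4}+n^{-1/2}\big).
\]
Markov's inequality now verifies the criterion.
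\end{proof}

\section{Proofs of theorem \ref{thm:2} and corollary \ref{cor:half}}\label{app:B}
In this appendix $g,k,W$ and $\kappa$ are taken at $z=c$, so that $G(z)=1-\alpha$ and $g>0$. By \eqref{eq:L} and \eqref{eq:clt},
\begin{equation}\label{eq:Lc}
L:=kT-W\toL N(0,\UU(c)).
\end{equation}
The first lemma finds the effect of any bounded adjustment of the quantile level, and the second identifies the adjustment made by algorithm \ref{alg}.

\begin{lemma}\label{lem:quant}
Let $d=O_p(1)$ be a function of the data, and let $q=c^*_{1-\alpha+d/\rn}$. Then
\[
\rn\,(q-c)=O_p(1)\qquad\text{and}\qquad\rn\,\big(\Pi(q)-(1-\alpha)\big)=d+L+o_p(1).
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$ and put $s_\pm=(d-W)/g\pm\eta=O_p(1)$. By \eqref{eq:G},
\[
\rn\,\big(G^*(c+s_\pm/\rn)-(1-\alpha)\big)=d\pm g\eta+o_p(1).
\]
So, with probability tending to one, the level $1-\alpha+d/\rn$ lies strictly between the two values $G^*(c+s_\pm/\rn)$, and then $s_-\le\rn\,(q-c)\le s_+$. Thus $\rn\,(q-c)=(d-W)/g+o_p(1)$. Substitute this for $s$ in \eqref{eq:Pi}.
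\end{proof}

\begin{lemma}\label{lem:boot}
Let $q\ge0$ be a function of the data with $s=\rn\,(q-c)=O_p(1)$. Then
\[
d^*_{1-\gamma}(q)\to_p\sqrt{\UU(c)}\,\Phi^{-1}(1-\gamma).
\]
\end{lemma}

\begin{proof}
By definition, $\widehat{\mathcal S}(q)=\rn\,\big(J(q,Z^*)-n^{-1}\sum_i\one_{|e_i^*|\le q}\big)$. Put $\widehat p=J(q,0)=\PP^*(|e_1^*|\le q)$. Comparing \eqref{eq:J} at $t=Z^*$ and at $t=0$ gives
\[
\widehat{\mathcal S}(q)=\sum_i\xi_i+R^*,\qquad
\xi_i=\frac1{\rn}\big(kw_ie_i^*-\one_{|e_i^*|\le q}+\widehat p\,\big),
\]
where
\begin{equation}\label{eq:c1}
\EE^*|R^*|\le\kappa\,(2+2s^2+\nu_n\widehat\sigma^2)=o_p(1).
\end{equation}
Under $\PP^*$ the $\xi_i$ are independent and centered. By \eqref{eq:res2},
\begin{equation}\label{eq:c2}
\max_i|\xi_i|\le C\big(1+\max_i|\widehat\tau_i|\big)/\rn=o_p(1).
\end{equation}
With $\widehat H=n^{-1}\sum_i\widehat\tau_i\one_{|\widehat\tau_i|\le q}$, we claim that
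\begin{equation}\label{eq:c3}
\sum_i\EE^*\xi_i^2=k^2\nu_n\widehat\sigma^2-2k\mu_n\widehat H+\widehat p\,(1-\widehat p\,)\to_p\UU(c).
\end{equation}
We know that $\widehat\sigma^2\to_p\sigma^2$, and \eqref{eq:J} gives $\widehat p\to_pG(c)$. In view of \eqref{eq:munu} and \eqref{eq:U}, only $\widehat H$ needs attention. Fix $\eta>0$. With probability tending to one, $|q-c|+\max_i|\widehat\tau_i-\epsilon_i|\le\eta$. In that case $\one_{|\widehat\tau_i|\le q}=\one_{|\epsilon_i|\le c}$ unless $||\epsilon_i|-c|\le\eta$, so
\[
\Big|\widehat H-\frac1n\sum_i\epsilon_i\one_{|\epsilon_i|\le c}\Big|\le\eta+\frac{c+\eta}n\sum_i\one_{||\epsilon_i|-c|\le\eta}.
\]
The right side has expectation at most $\eta+4\eta(c+\eta)\sup F'$. Since $\eta$ is arbitrary, the law of large numbers gives $\widehat H\to_p\EE\epsilon_1\one_{|\epsilon_1|\le c}$, and \eqref{eq:c3} follows.

Every subsequence has a further subsequence along which the three data-dependent quantities on the right of \eqref{eq:c1} and \eqref{eq:c2} and on the left of \eqref{eq:c3} converge almost surely. Fix a realization of the data for which they do. By \eqref{eq:c2}, Lindeberg's condition holds under $\PP^*$. By \eqref{eq:c3} and \eqref{eq:c1}, the $\PP^*$-law of $-\widehat{\mathcal S}(q)$ then converges to $N(0,\UU(c))$. This limit has a continuous, strictly increasing distribution function, so the $1-\gamma$ quantiles converge as well. As the first subsequence was arbitrary, the quantiles converge in probability.
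\end{proof}

\begin{proof}[Proof of theorem \ref{thm:2} and corollary \ref{cor:half}]
Lemma \ref{lem:quant} with $d=0$ gives $\rn\,\big(\Pi(c^*_{1-\alpha})-(1-\alpha)\big)=L+o_p(1)$, and the corollary follows from \eqref{eq:Lc}. It also gives $\rn\,(c^*_{1-\alpha}-c)=O_p(1)$, so lemma \ref{lem:boot} applies with $q=c^*_{1-\alpha}$. Using lemma \ref{lem:quant} again, now with $d=d^*_{1-\gamma}(c^*_{1-\alpha})$, we obtain
\[
\rn\,\big(\Pi_n-(1-\alpha)\big)=\sqrt{\UU(c)}\,\Phi^{-1}(1-\gamma)+L+o_p(1).
\]
By \eqref{eq:Lc} this is \eqref{eq:limit}. In particular $\Pi_n\to_p1-\alpha$. The limit law has no atom at $0$ and gives mass $1-\gamma$ to $[0,\infty)$, so $\PP(\Pi_n\ge1-\alpha)\to1-\gamma$.
\end{proof}

\end{document}
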